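\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mf}{\mathcal{M}_{\N}}
\newcommand{\Ml}{\mathcal{M}_{\bar{\N}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Law}{Law}

\title{Transport inequalities for point processes,\\ one point per coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

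\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two transport-entropy inequalities of Gozlan, Herry \& Peccati: the Talagrand type inequality for mixed binomial processes, and the universal Marton type inequality for Poisson processes with $\sigma$-finite intensity.
Each one follows from a single coupling on a countable product space.
In the Poisson case, we show that the points can be given separate coordinates at an arbitrarily small cost in entropy.
This removes the need for binomial approximation, exhaustion of the space, and lower semi-continuity of transport costs.
\end{abstract}
\noindent{\bf Keywords:} Poisson Processes, Weak Transport Costs, Relative Entropy, Couplings.\\
{\bf MSC2020:} 60G55; 60E15.

\section{Introduction}

This paper gives short proofs, in full generality and with the same constants, of the two transport-entropy inequalities for point processes found by Gozlan, Herry \& Peccati \cite{GHP}.\footnote{Statement numbers and comments refer to the arXiv version of \cite{GHP}.}

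Marton \cite{Marton} and Talagrand \cite{Talagrand} showed that concentration for product measures can be obtained by bounding a transport cost by a relative entropy.
Talagrand's inequality uses the quadratic cost and requires assumptions on the reference measure.
Marton's inequality, sharpened by Dembo \cite{Dembo}, uses a weak cost in the sense of \cite{GRST} and holds for every reference measure.
The work \cite{GHP} carries both over to point processes.

We first fix some notation.
Let $Z$ be a complete separable metric space, and let $\Mf(Z)$ be the set of finite sums of Dirac masses on $Z$.
We write $\cP(E)$ for the probability measures on a space $E$, and $\cH(P|\Gamma)=\int\log\frac{\dd P}{\dd\Gamma}\,\dd P$ for the relative entropy, which is $\infty$ unless $P\ll\Gamma$.
Throughout, $1/0=\infty$ and $0\cdot\infty=0$.

For $\mu\in\cP(Z)$ and $\kappa\in\cP(\N)$, let $B_{\mu,\kappa}$ be the law of the \emph{mixed binomial process} $\sum_{i=1}^N\delta_{X_i}$, where $N\sim\kappa$ and the $X_i\sim\mu$ are all independent.
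Given a lower semi-continuous $\rho\colon Z\times Z\to[0,\infty]$, let $\cT_\rho(\nu_1,\nu_2)$ be the infimum of $\int\rho\,\dd\pi$ over the measures $\pi$ with marginals $\nu_1$ and $\nu_2$; it is infinite when the two masses differ.
For laws of point processes, put
\[
 \dT_\rho(\Pi_1,\Pi_2)=\inf_{\xi\sim\Pi_1,\ \chi\sim\Pi_2}\E\,\cT_\rho(\xi,\chi).
\]

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{GHP}}]\label{thm:Talagrand}
Let $a_1,a_2\in(0,\infty]$, and suppose that
\begin{equation}\label{eq:base}
 \cT_\rho(\nu_1,\nu_2)\le a_1\cH(\nu_1|\mu)+a_2\cH(\nu_2|\mu),\qquad \forall \nu_1,\nu_2\in\cP(Z).
\end{equation}
If the total mass has the same law $\lambda$ under $\Pi_1$ and $\Pi_2\in\cP(\Mf(Z))$, then
\[
 \dT_\rho(\Pi_1,\Pi_2)+(a_1+a_2)\cH(\lambda|\kappa)\le a_1\cH(\Pi_1|B_{\mu,\kappa})+a_2\cH(\Pi_2|B_{\mu,\kappa}).
\]
\end{theorem}

The condition on the total mass holds whenever $\dT_\rho(\Pi_1,\Pi_2)<\infty$, which is the assumption made in \cite{GHP}.

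The second inequality concerns the law $\Pi_\nu$ of the Poisson process with intensity $\nu$, on the space $\Ml(Z)$ of possibly infinite configurations (see Section~\ref{sec:processes}).
It involves Dembo's functions
\[
 \alpha_t(u)=\frac{t(1-u)\log(1-u)-(1-tu)\log(1-tu)}{t(1-t)},\qquad u\in[0,1],\ t\in(0,1),
\]
and their limits $\alpha_0(u)=u+(1-u)\log(1-u)$ and $\alpha_1(u)=-u-\log(1-u)$.
Writing $\xi(x)$ for $\xi(\{x\})$, define
\begin{gather*}
 c_t(\xi,\Pi)=\int\alpha_t\left(\int\left[1-\frac{\chi(x)}{\xi(x)}\right]_+\Pi(\dd\chi)\right)\xi(\dd x),\\
 \cT_{c_t}(\Pi_2|\Pi_1)=\inf_{\xi\sim\Pi_1,\ \chi\sim\Pi_2}\E\,c_t\big(\xi,\Law(\chi|\xi)\big).
\end{gather*}

\begin{theorem}[{\cite[Theorems 1.2 and 3.5]{GHP}}]\label{thm:Marton}
Let $\nu$ be a $\sigma$-finite Borel measure on $Z$.
For all $t\in[0,1]$ and all $\Pi_1,\Pi_2\in\cP(\Ml(Z))$,
\[
 \cT_{c_t}(\Pi_2|\Pi_1)\le\frac1t\,\cH(\Pi_1|\Pi_\nu)+\frac1{1-t}\,\cH(\Pi_2|\Pi_\nu).
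\]
\end{theorem}

Since $\alpha_{1/2}(u)\ge u^2/2$, the choice $t=1/2$ gives the quadratic form with constant $4$ stated in the introduction of \cite{GHP}.
It is shown there that Theorem~\ref{thm:Marton} implies Reitzner's convex distance inequality \cite{Reitzner} and extends it to infinite intensities.

The only earlier proof of Theorem~\ref{thm:Marton} that we know is the original one.
It starts from Dembo's inequality, treats binomial processes, thins them, and then takes two limits, first to finite and then to $\sigma$-finite intensity.
These limits rest on a stability lemma, on the lower semi-continuity of general weak transport costs, and on a separate proof that $c_t$ is lower semi-continuous.
The second limit also needs more argument than is given there: it is taken in total variation, whereas Poisson laws with finite intensity are singular with respect to $\Pi_\nu$ when $\nu(Z)=\infty$.

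Our proof takes neither limit.
A Poisson process is exactly a sum of countably many independent Poisson processes, so $\Pi_\nu$ is the image of a product measure.
Dembo's inequality for this product charges each \emph{coordinate} once, while $c_t$ charges each \emph{point} once.
The first cost dominates the second as soon as no coordinate of the first process holds two points.
We enforce this by conditioning the lift of $\Pi_1$, and Lemma~\ref{lem:lift} shows that the entropy then grows by at most $\varepsilon$.
Atoms of $\nu$, infinite mass, and the unbounded function $\alpha_1$ need no separate treatment.
Theorem~\ref{thm:Talagrand} is proved in the same way, by making the number of points one more coordinate; no optimal coupling of $\Pi_1$ and $\Pi_2$ is needed.

Several ingredients come from earlier work.
The coordinate-by-coordinate coupling is Marton's \cite{Marton}, and Proposition~\ref{prop:Dembo} is Dembo's inequality \cite{Dembo}; we prove both, for countable products.
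Lifting a density to a product space, and using convexity to handle multiple points, are taken from \cite{GHP}.
Splitting a Poisson process into small independent pieces is a known route to concentration inequalities; see Reynaud-Bouret \cite{RB}, Kroll \cite{Kroll} and Verges \cite{Verges}.
There, the number of pieces is sent to infinity.
Our contribution is the conditioning of Lemma~\ref{lem:lift}, which lets us work on one fixed product space.
Inequalities for other transport costs on configuration spaces can be found in \cite{MSWW,DSHS,EHS}.

Section~\ref{sec:prelim} contains the classical material on product spaces.
We prove Theorem~\ref{thm:Talagrand} in Section~\ref{sec:Talagrand} and Theorem~\ref{thm:Marton} in Section~\ref{sec:Marton}; the two proofs can be read independently.
Section~\ref{sec:open} raises a question about interacting processes.

\tableofcontents

\section{Preliminaries on couplings and relative entropy}\label{sec:prelim}

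In this section, $\Gamma=\bigotimes_{i\ge1}\gamma_i$ is a product of probability measures on standard Borel spaces, and $P=F\Gamma$ and $Q=G\Gamma$ are probability measures.

\subsection{Sequential couplings}

Let $F_i(x_{\le i})$ be the integral of $F$ over the coordinates of index larger than $i$, with $F_0=1$.
Put $f_i=F_i/F_{i-1}$, and $f_i=1$ where $F_{i-1}\in\{0,\infty\}$.
Then $f_i(x_{<i},\cdot)\gamma_i$ is the conditional law under $P$ of the $i$-th coordinate given the preceding ones.
Define $g_i$ from $G$ in the same way.

A \emph{sequential coupling} $(X,Y)$ is built by induction.
Given $(X_{<i},Y_{<i})$, we draw $(X_i,Y_i)$ from some coupling of
\[
 p_i=f_i(X_{<i},\cdot)\gamma_i\qquad\text{and}\qquad q_i=g_i(Y_{<i},\cdot)\gamma_i
\]
that depends measurably on $(X_{<i},Y_{<i})$.
The Ionescu-Tulcea theorem provides the infinite sequence.

\begin{lemma}\label{lem:seq}
In a sequential coupling, $X\sim P$, $Y\sim Q$, and $X_{>i}$ is independent of $Y_{\le i}$ given $X_{\le i}$.
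Moreover,
\begin{equation}\label{eq:chain}
 \sum_i\E\,\cH(p_i|\gamma_i)\le\cH(P|\Gamma),\qquad \sum_i\E\,\cH(q_i|\gamma_i)\le\cH(Q|\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
For every $j$, the law of $X_j$ given $(X_{<j},Y_{<j})$ is $p_j$, which depends only on $X_{<j}$.
Hence $X\sim P$, and the law of $X_{>i}$ given $(X_{\le i},Y_{\le i})$ depends only on $X_{\le i}$.
Since $F_n=f_1\cdots f_n$ holds $P$-almost surely, Jensen's inequality gives
\[
 \sum_{i\le n}\E\,\cH(p_i|\gamma_i)=\sum_{i\le n}\E\log f_i(X_{\le i})=\int F_n\log F_n\,\dd\Gamma\le\cH(P|\Gamma).
\]
The same arguments apply to $Y$.
\end{proof}

\subsection{Dembo's inequality on a countable product}

We have $\alpha_t(0)=\alpha_t'(0)=0$ and $\alpha_t''(u)=\frac1{(1-u)(1-tu)}$.
Thus $\alpha_t$ is non-negative, non-decreasing and convex, and $\alpha_t\ge\alpha_0$.

Let $h(r)=r\log r-r+1\ge0$, so that $\cH(f\gamma|\gamma)=\int h(f)\,\dd\gamma$.
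For $0\le s<r$ and $t\in(0,1)$, expanding the logarithms gives
\begin{equation}\label{eq:identity}
 t(1-t)\,r\,\alpha_t(1-s/r)=(1-t)h(r)+t\,h(s)-h\big((1-t)r+ts\big).
\end{equation}
Also, $r\alpha_1(1-1/r)=h(r)$ for $r>1$, and $h$ vanishes only at $1$.
Therefore
\begin{equation}\label{eq:scalar}
 r\,\alpha_t\big([1-s/r]_+\big)\le\frac1t\,h(r)+\frac1{1-t}\,h(s),\qquad r>0,\ s\ge0,\ t\in(0,1].
\end{equation}

\begin{proposition}\label{prop:Dembo}
There is a coupling $(X,Y)$ of $P$ and $Q$ such that, for all $t\in(0,1]$,
\[
 \sum_i\E\,\alpha_t\big(\Prob(X_i\ne Y_i|X)\big)\le\frac1t\,\cH(P|\Gamma)+\frac1{1-t}\,\cH(Q|\Gamma).
\]
\end{proposition}

\begin{proof}
We couple sequentially.
At step $i$, write $f=f_i(X_{<i},\cdot)$ and $g=g_i(Y_{<i},\cdot)$.
Draw $X_i\sim f\gamma_i$, and set $Y_i=X_i$ with probability $\min(1,g/f)(X_i)$.
Otherwise, draw $Y_i$ from the probability measure proportional to $[g-f]_+\gamma_i$.
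As $\int[f-g]_+\dd\gamma_i=\int[g-f]_+\dd\gamma_i$, the resulting density of $Y_i$ is $\min(f,g)+[g-f]_+=g$, as required.

By the conditional independence in Lemma~\ref{lem:seq},
\[
 \Prob(X_i\ne Y_i|X,Y_{<i})=\Prob(X_i\ne Y_i|X_{\le i},Y_{<i})\le[1-g/f]_+(X_i).
\]
Jensen's inequality and \eqref{eq:scalar} then give
\[
 \E\,\alpha_t\big(\Prob(X_i\ne Y_i|X)\big)\le\E\int\alpha_t\big([1-g/f]_+\big)f\,\dd\gamma_i
 \le\frac1t\,\E\,\cH(p_i|\gamma_i)+\frac1{1-t}\,\E\,\cH(q_i|\gamma_i).
\]
Sum over $i$ and use \eqref{eq:chain}.
\end{proof}

\section{Transport inequalities for point processes}

\subsection{Point processes and lifts}\label{sec:processes}

Given a $\sigma$-finite $\nu$, fix a Borel partition $(Z_k)_{k\ge1}$ of $Z$ with $\nu(Z_k)<\infty$.
Let $\Ml(Z)$ be the set of sums of Dirac masses that are finite on each $Z_k$.
With the $\sigma$-field generated by the maps $\xi\mapsto\xi(B)$, both $\Mf(Z)$ and $\Ml(Z)$ are standard Borel spaces.
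When $\nu$ is finite on balls, taking concentric annuli for the $Z_k$ gives the configuration space of \cite{GHP}.

We use the classical \emph{colouring theorem} \cite[Chapter 5]{LP}.
Let $\eta\sim\Pi_\nu$, and for each $k$ let $(w_{k,j})_{j\ge1}$ be a probability vector.
Given $\eta$, colour its points independently, counted with multiplicity, a point of $Z_k$ receiving the colour $(k,j)$ with probability $w_{k,j}$.
Then the colour classes are independent Poisson processes with intensities $w_{k,j}\,\nu|_{Z_k}$.

Finally, let $S$ be a measurable map, and let $\Pi=\varphi\cdot S_\#\Gamma$ be a probability measure.
We call $P=(\varphi\circ S)\Gamma$ the \emph{lift} of $\Pi$.
By a change of variables,
\begin{equation}\label{eq:lift}
 S_\#P=\Pi\qquad\text{and}\qquad\cH(P|\Gamma)=\cH(\Pi|S_\#\Gamma).
\end{equation}

\subsection{Talagrand type inequalities for mixed binomial processes}\label{sec:Talagrand}

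We need the following standard selection theorem \cite[Proposition 7.50]{BS}.
Let $U,V$ be Polish spaces, $D\subset U\times V$ a Borel set with non-empty sections $D_u$, and $\phi\colon D\to[0,\infty]$ a Borel function.
For each $\delta>0$, there is a universally measurable map $u\mapsto v(u)\in D_u$ with $\phi(u,v(u))\le\inf_{D_u}\phi(u,\cdot)+\delta$.
In particular, a coupling of $p,q\in\cP(Z)$ of cost at most $\cT_\rho(p,q)+\delta$ can be chosen as a universally measurable function of $(p,q)$.
At each step of a sequential coupling, a modification on a null set makes this choice Borel.

\begin{proof}[Proof of Theorem~\ref{thm:Talagrand}]
We may assume that both entropies on the right-hand side are finite.
The law $B_{\mu,\kappa}$ is the image of $\Gamma=\kappa\otimes\mu\otimes\mu\otimes\cdots$ under $S(n,z_1,z_2,\dots)=\sum_{i=1}^n\delta_{z_i}$.
Let $P$ and $Q$ be the lifts of $\Pi_1$ and $\Pi_2$, with coordinates indexed from $0$.

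Fix $\varepsilon>0$ and couple $P$ and $Q$ sequentially.
Since $p_0=q_0=\lambda$, we can take $X_0=Y_0$.
At step $i\ge1$, use a coupling of cost at most $\cT_\rho(p_i,q_i)+\varepsilon2^{-i}$.
The measure $\sum_{i=1}^{X_0}\delta_{(X_i,Y_i)}$ has marginals $S(X)\sim\Pi_1$ and $S(Y)\sim\Pi_2$.
Hence, by \eqref{eq:base},
\[
 \dT_\rho(\Pi_1,\Pi_2)\le\sum_{i\ge1}\E\,\rho(X_i,Y_i)\le\varepsilon+\sum_{i\ge1}\E\big[a_1\cH(p_i|\mu)+a_2\cH(q_i|\mu)\big].
\]
Adding $(a_1+a_2)\cH(\lambda|\kappa)$ to both sides supplies the term $i=0$ of the sums in \eqref{eq:chain}.
We conclude by \eqref{eq:chain} and \eqref{eq:lift}, since $\varepsilon$ is arbitrary.
\end{proof}

\subsection{The universal Marton type inequality for Poisson processes}\label{sec:Marton}

Let $\Omega$ be the space of sequences $\omega=(\omega_i)$ in $\Mf(Z)$, and let $S(\omega)=\sum_i\omega_i$.
Write
\[
 A=\{\omega\in\Omega:\ \omega_i(Z)\le1\text{ for all }i\}.
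\]
The following lemma, proved after the theorem, gives each point its own coordinate.

\begin{lemma}\label{lem:lift}
Let $\cH(\Pi|\Pi_\nu)<\infty$ and $\varepsilon>0$.
There exist a product probability measure $\Gamma$ on $\Omega$ and $P\in\cP(\Omega)$ such that
\[
 S_\#\Gamma=\Pi_\nu,\qquad S_\#P=\Pi,\qquad P(A)=1,\qquad \cH(P|\Gamma)\le\cH(\Pi|\Pi_\nu)+\varepsilon.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Marton}]
Let $t\in(0,1]$ and $\varepsilon>0$, and assume that both entropies are finite.
Apply Lemma~\ref{lem:lift} to $\Pi_1$ to get $\Gamma$ and $P$, and let $Q$ be the lift of $\Pi_2$.
Take the coupling $(X,Y)$ of Proposition~\ref{prop:Dembo}, and put
\[
 \xi=S(X)\sim\Pi_1,\qquad\chi=S(Y)\sim\Pi_2,\qquad u_i=\Prob(X_i\ne Y_i|X).
\]

Condition on $X$.
For each atom $x$ of $\xi$, let $I_x=\{i:X_i=\delta_x\}$.
These sets are disjoint, and $|I_x|=\xi(x)$ because $X\in A$.
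Each $i\in I_x$ with $Y_i=X_i$ contributes one unit to $\chi(x)$, so
\[
 \left[1-\frac{\chi(x)}{\xi(x)}\right]_+\le\frac1{|I_x|}\sum_{i\in I_x}\1_{\{X_i\ne Y_i\}}.
\]
Taking expectations given $X$, and using that $\alpha_t$ is non-decreasing and convex, we get
\begin{equation}\label{eq:down}
 c_t\big(\xi,\Law(\chi|X)\big)\le\sum_x|I_x|\,\alpha_t\bigg(\frac1{|I_x|}\sum_{i\in I_x}u_i\bigg)\le\sum_i\alpha_t(u_i).
\end{equation}
Since $\xi$ is a function of $X$, we have $\Law(\chi|\xi)=\E[\Law(\chi|X)|\xi]$.
Jensen's inequality, applied given $\xi$ at each of its atoms, and Proposition~\ref{prop:Dembo} now yield
\[
 \E\,c_t\big(\xi,\Law(\chi|\xi)\big)\le\sum_i\E\,\alpha_t(u_i)\le\frac{\cH(\Pi_1|\Pi_\nu)+\varepsilon}{t}+\frac{\cH(\Pi_2|\Pi_\nu)}{1-t}.
\]
As $\varepsilon$ is arbitrary, this proves the theorem for $t\in(0,1]$.

For $t=0$, only $\Pi_1=\Pi_\nu$ has to be considered.
Since $\alpha_0\le\alpha_s$, we have $\cT_{c_0}(\Pi_2|\Pi_\nu)\le\frac1{1-s}\cH(\Pi_2|\Pi_\nu)$ for all $s\in(0,1)$, and we let $s\to0$.
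\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Write $\Pi=\varphi\,\Pi_\nu$.
We colour the points at random and condition on all the colours being different.

\emph{Choice of the colours.}
For $n\ge1$, consider the probability vector
\[
 w^n_j=\frac n{n+j-1}-\frac n{n+j},\qquad j\ge1,
\]
and let $\theta_n(m)$ be the probability that $m$ independent samples from $w^n$ are distinct.
The weights decrease in $j$, so a new sample avoids any $r$ given values with probability at least $\sum_{j>r}w_j^n=n/(n+r)$.
Hence
\begin{equation}\label{eq:birthday}
 0\le-\log\theta_n(m)\le\sum_{r=0}^{m-1}\log\Big(1+\frac rn\Big)\le\log m!,
\end{equation}
and $\log\theta_n(m)\to0$ as $n\to\infty$.
The inequality $ab\le a\log a+e^b$, with $a=\varphi(\xi)$ and $b=\frac12\log(\xi(Z_k)!)$, integrated against $\Pi_\nu$, gives
\[
 \frac12\int\log\big(\xi(Z_k)!\big)\,\Pi(\dd\xi)\le\cH(\Pi|\Pi_\nu)+\sum_{m\ge0}\frac{\nu(Z_k)^m}{\sqrt{m!}}<\infty.
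\]
By \eqref{eq:birthday} and dominated convergence, we can pick $n_k$ with $-\int\log\theta_{n_k}(\xi(Z_k))\,\Pi(\dd\xi)\le\varepsilon2^{-k}$.
The function $\theta(\xi)=\prod_{k\ge1}\theta_{n_k}(\xi(Z_k))$ then satisfies
\[
 -\int\log\theta\,\dd\Pi\le\varepsilon.
\]
In particular, $\theta>0$ holds $\Pi$-almost surely.

\emph{Conditioning.}
Colour $\eta\sim\Pi_\nu$ with the weights $w_{k,j}=w_j^{n_k}$.
Enumerate the colours $(k,j)$, and let $\Gamma$ be the law of the sequence of colour classes.
By the colouring theorem, $\Gamma$ is a product measure.
By construction, $S_\#\Gamma=\Pi_\nu$ and $\Gamma(A|S)=\theta(S)$.
Define
\[
 P=\frac{\varphi(S)}{\theta(S)}\,\1_A\,\Gamma,
\]
the ratio being $0$ where $\theta(S)=0$.
Conditioning on $S$ shows that $S_\#P=\varphi\,\1_{\{\theta>0\}}\Pi_\nu=\Pi$.
Thus $P$ is a probability measure carried by $A$, and
\[
 \cH(P|\Gamma)=\int\log\frac\varphi\theta\,\dd\Pi\le\cH(\Pi|\Pi_\nu)+\varepsilon.\qedhere
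\]
\end{proof}

\begin{remark}
The universal inequality for binomial processes of fixed size $n$, \cite[Corollary 3.4]{GHP}, is not used above, but it has the same proof.
Take for $\Gamma$ the law of $(\delta_{z_1},\dots,\delta_{z_n},0,0,\dots)$ with independent $z_i\sim\mu$.
Then $\Gamma(A)=1$, so the lift \eqref{eq:lift} of $\Pi_1$ can replace Lemma~\ref{lem:lift}.
\end{remark}

\begin{remark}
Identity \eqref{eq:identity} also exhibits cases of equality in Theorem~\ref{thm:Marton}.
Let $0<\nu(Z)<\infty$, $t\in(0,1)$ and $0<s<r$ with $(1-t)r+ts=1$.
Any coupling of $\xi\sim\Pi_{r\nu}$ and $\chi\sim\Pi_{s\nu}$ satisfies $\E\sum_x[\xi(x)-\chi(x)]_+\ge(r-s)\nu(Z)$.
By Jensen's inequality, its cost is at least $\nu(Z)\,r\,\alpha_t(1-s/r)$.
Since $\cH(\Pi_{r\nu}|\Pi_\nu)=\nu(Z)h(r)$, and likewise for $s$, this is exactly the upper bound of the theorem.
\end{remark}

\section{An open question}\label{sec:open}

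The Poisson law is used only in Lemma~\ref{lem:lift}, through the independence of the colour classes and the tail of the number of points.
For a Gibbs point process, the colour classes are dependent.
Marton's coupling was designed to tolerate weak dependence \cite{Marton}, and inequalities for other costs are known under Dobrushin type conditions \cite{MSWW,EHS}.
We do not know whether the present argument can be adapted to give a bound on $\cT_{c_t}$ in that regime, as part of the programme on interacting processes proposed in \cite{GHP}.

\begin{thebibliography}{99}

\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve, \emph{Stochastic Optimal Control: The Discrete Time Case}, Academic Press, 1978.

\bibitem{DSHS} L.~Dello Schiavo, R.~Herry and K.~Suzuki, Wasserstein geometry and Ricci curvature bounds for Poisson spaces, arXiv:2303.00398.

\bibitem{Dembo} A.~Dembo, Information inequalities and concentration of measure, \emph{Ann. Probab.} 25 (1997), 927--939.

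\bibitem{EHS} M.~Erbar, M.~Huesmann and H.~Stange, Non-local transport geometry for Papangelou point processes, arXiv:2611.22924.

\bibitem{GHP} N.~Gozlan, R.~Herry and G.~Peccati, Transport inequalities for random point measures, \emph{J. Funct. Anal.} 281 (2021), 109141; arXiv:2002.04923.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali, Kantorovich duality for general transport costs and applications, \emph{J. Funct. Anal.} 273 (2017), 3327--3405.

\bibitem{Kroll} M.~Kroll, Concentration inequalities for Poisson point processes with application to adaptive intensity estimation, arXiv:1612.07901.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{MSWW} Y.~Ma, S.~Shen, X.~Wang and L.~Wu, Transportation inequalities: from Poisson to Gibbs measures, \emph{Bernoulli} 17 (2011), 155--169.

\bibitem{Marton} K.~Marton, A measure concentration inequality for contracting Markov chains, \emph{Geom. Funct. Anal.} 6 (1996), 556--571.

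\bibitem{Reitzner} M.~Reitzner, Poisson point processes: large deviation inequalities for the convex distance, \emph{Electron. Commun. Probab.} 18 (2013); arXiv:1306.0693.

\bibitem{RB} P.~Reynaud-Bouret, Adaptive estimation of the intensity of inhomogeneous Poisson processes via concentration inequalities, \emph{Probab. Theory Related Fields} 126 (2003), 103--153.

\bibitem{Talagrand} M.~Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem{Verges} J.~Verges, Concentration inequalities and large deviations for continuous greedy animals and paths, arXiv:2503.01484.

\end{thebibliography}
\end{document}
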